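\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textit{\roman{enumi}.)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\Dom}{\mathfrak{D}}
\newcommand{\Sw}{\mathscr{S}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Symc}{\hat{\mathrm{S}}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\q}{\mathrm{q}}
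\newcommand{\std}{\star_{\mathrm{std}}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dv}{\operatorname{div}}

\title{States and Representations of Convergent Star Products\\ on Cotangent Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heins, Roth and Waldmann found nuclear Fr\'echet algebras $\A_{R,R'}$ of functions on $T^*G$ on which the Weyl-ordered star product converges. They asked about states, self-adjointness and phase space reduction, and we answer these three questions. For a linear group, all classical states deform into quantum states unless $G$ is non-compact and $(R,R')=(0,1)$. In that case there are no quantum states at all. At $R'=1$ we prove a Stone--von Neumann theorem without any regularity assumption: for compact groups, and with a suitable algebra for all real algebraic groups, every $^*$-representation is a Schr\"odinger representation twisted by a unitary representation of the fundamental group. This fails for $R'>1$. It follows from a classification that holds on arbitrary real algebraic configuration spaces with magnetic field. Reduction of $T^*G$, for compact $G$, gives products that are entire in $\hbar$ but have states exactly when Dirac's quantization condition holds. We also obtain a Positivstellensatz for the completed algebras and a negative answer to Schm\"udgen's version of Hilbert's 17th problem for enveloping algebras.
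\end{abstract}

\tableofcontents

\section{Introduction}

A formal star product \cite{BFFLS} describes a quantum system only after three further steps. The series in $\hbar$ has to converge on some algebra of functions. This algebra has to possess states. Finally, its observables have to be self-adjoint in the resulting representations, so that they have spectra. The first step is the subject of the programme surveyed in \cite{W}, and it has been carried out in many situations, see e.g.\ \cite{ESW,KRSW,HRW,BS,Heins,EHW}.

Less is known about the other two steps. Over formal power series every classical state can be deformed \cite{BW}. For convergent products, states and essentially self-adjoint observables have been studied mainly for the flat case and the Poincar\'e disc \cite{SW,KRSW}, where the Wick ordering makes point evaluations positive. The basic difficulty is that algebras of polynomial observables have many unphysical $^*$-representations, in which not even the momenta are essentially self-adjoint. The usual approaches to quantization on a configuration space exclude these by assuming that the momenta exponentiate \cite{Mackey,DST,Landsman}. We show that the completion used to make the star product converge excludes them automatically, provided it is chosen correctly.

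Our starting point is \cite{HRW}. For a connected Lie group $G$ and parameters $R\ge 0$, $R'\ge 1$, that paper constructs a Fr\'echet $^*$-algebra $\A_{R,R'}$ of functions on $T^*G$ with a star product that is entire in $\hbar$. The parameters control the growth in the positions and in the momenta, and $\A_{0,1}$ is the largest of these algebras. Its introduction poses three questions. Can every classical state be deformed, preferably with good dependence on $\hbar$? Can one establish self-adjointness of the quantized observables? Does phase space reduction give new convergent products, and which singularities in $\hbar$ appear?

The first main result settles the first question for linear groups. If $R>0$, or $R'>1$, or $G$ is compact, we construct one family of positive maps that deforms all classical states at once (Theorem~\ref{thm:states}). It is continuous in $\hbar$, and for $R'>1$ it is holomorphic near $[0,\infty)$. In the remaining case, the largest algebra of a non-compact linear group, there is no non-zero positive functional for any $\hbar>0$ (Theorem~\ref{thm:nogo}). This happens already for $G=\R$.

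The second main result determines all $^*$-representations at $R'=1$ (Theorem~\ref{thm:svn}). No continuity or integrability is assumed. Every $^*$-representation acts on sections of a flat Hilbert bundle over $G$, so the only freedom is a unitary representation of $\pi_1(G)$. For compact $G$ this concerns the algebras $\A_{R,1}$ with $R<1$. For an arbitrary real algebraic group we introduce a subalgebra of $\A_{0,1}$ for which the same holds. Self-adjointness and a Positivstellensatz follow, and the statement is false for every $R'>1$. The underlying classification (Theorem~\ref{thm:class}) uses no symmetry. It applies to every non-singular real algebraic configuration space with a magnetic field. By the Nash--Tognoli theorem, every closed manifold is diffeomorphic to such a space.

The third main result concerns the reduction of $T^*G$, for compact $G$, by a closed connected subgroup (Theorem~\ref{thm:red}). The reduced product has no singularities in $\hbar$. The geometry shows up in the state space instead, which is empty unless the magnetic field satisfies Dirac's condition on spheres.

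Several ideas in the proofs are borrowed. We rely on Nelson's analytic vectors \cite{Nelson} and on the automatic continuity of positive functionals \cite{Sch90}. For Lie algebras alone, analyticity is known to imply integrability \cite{FSSS,Neeb}. Parallel transport by Taylor series is the method of Lempert and Sz\H{o}ke for fields of Hilbert spaces \cite{LS}, and analytic regularizations of the distance appear in \cite{GKS}. The non-existence of states is a non-commutative relative of the triviality of certain Gelfand--Shilov spaces. Formal counterparts of the twisted representations and of the reduced products are in \cite{BNPW,KNP}.

The following points are not settled here:
\begin{itemize}
\item At $R'=1$ we obtain only continuous dependence of the states on $\hbar$.
\item For a general non-compact group we do not classify the representations of $\A_{R,1}$ with $R>0$.
\item We do not treat reductions with singular quotients.
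\end{itemize}

Section~\ref{sec:alg} recalls the algebras and proves two estimates. Section~\ref{sec:states} deforms the classical states. Section~\ref{sec:analytic} contains the non-existence theorem and the general classification. Sections~\ref{sec:svn} and~\ref{sec:red} apply the classification to $T^*G$ and to its reductions.

\section{The Observable Algebras}\label{sec:alg}

\subsection{The Convergent Star Product on $T^*G$}

Let $G$ be a connected Lie group with unit $e$ and right Haar measure $dx$. Put $r_y(x)=xy$. Fix a basis $e_1,\dots,e_n$ of its Lie algebra $\g$. We write $X_\xi$ for the left invariant vector fields, $X_j=X_{e_j}$, and $X_\alpha=X_{\alpha_1}\cdots X_{\alpha_k}$ for a word $\alpha$ of length $|\alpha|=k$.

We identify $T^*G$ with $G\times\g^*$, and the complexified symmetric algebra $\Sym(\g)$ with the polynomials on $\g^*$. Let $\|a\|$ be the sum of the moduli of the coefficients of $a\in\Sym(\g)$ in the monomial basis, and let $a_k$ be the part of degree $k$. For $\phi\in C^\omega(G)$ and $c\ge0$ put
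\[
\gamma_k(\phi)=\frac1{k!}\sum_{|\alpha|=k}|X_\alpha\phi(e)|,\quad
\q_{R,c}(\phi)=\sum_k k!^{R}c^k\gamma_k(\phi),\quad
\p_{R',c}(a)=\sum_k k!^{R'}c^k\|a_k\|.
\]
Then $\E_R(G)$ consists of the $\phi$ for which all $\q_{R,c}(\phi)$ are finite, $\Symc_{R'}(\g)$ is the completion of $\Sym(\g)$, and
\[
\A_{R,R'}=\E_R(G)\hot\Symc_{R'}(\g).
\]
The standard-ordered quantization is
\[
\varrho_\hbar(\phi\otimes\xi_1\cdots\xi_k)=\phi\,\frac{(-i\hbar)^k}{k!}\sum_{\sigma\in S_k}X_{\xi_{\sigma(1)}}\cdots X_{\xi_{\sigma(k)}},
\]
and $\std$ is the product that corresponds to composition of operators. Let $\Delta(\phi\otimes a)=\sum_jX_j\phi\otimes\partial a/\partial e_j$ and $N_\hbar=\exp(-i\hbar\Delta/2)$. The Weyl-ordered product and quantization are
\[
f\star_\hbar f'=N_\hbar^{-1}(N_\hbar f\std N_\hbar f'),\qquad \rho_\hbar=\varrho_\hbar\circ N_\hbar .
\]

\begin{theorem}[{\cite[Sect.~2, 4--6]{HRW}}]\label{thm:HRW}
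Let $R\ge0$ and $R'\ge1$.
\begin{enumerate}
\item $\E_R(G)$ is a nuclear Fr\'echet algebra on which $G$ acts continuously by left and right translations. For $R<1$ it contains the matrix coefficients of finite-dimensional representations. The seminorms $\q_{0,c}$ are submultiplicative.
\item $\A_{R,R'}$ consists of smooth functions on $T^*G$, and point evaluations are continuous.
\item The operations $\std$, $N_\hbar^{\pm1}$ and $\star_\hbar$ extend continuously to $\A_{R,R'}$ and are entire in $\hbar$.
\item $N_\hbar^2(\phi\otimes a)=(1\otimes a)\std(\phi\otimes1)$.
\end{enumerate}
\end{theorem}

The $X_\xi$ preserve $dx$. By the last statement, $\rho_\hbar(\bar f)$ is therefore the formal adjoint of $\rho_\hbar(f)$ for real $\hbar$. So $\A_{R,R'}$ is a unital Fr\'echet $^*$-algebra under complex conjugation. On $\Sym(\g)$ both products are the Gutt product. With $z=-i\hbar$, it is determined by the identity of power series
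\begin{equation}\label{eq:BCH}
e^{\zeta}\star_\hbar e^{\zeta'}=\exp\big(z^{-1}\mathrm{BCH}(z\zeta,z\zeta')\big).
\end{equation}

A functional $\omega$ on a unital $^*$-algebra is \emph{positive} if $\omega(f^*f)\ge0$ for all $f$. It is a \emph{state} if in addition $\omega(1)=1$. A \emph{$^*$-representation} is a unital homomorphism $\pi$ into the linear operators of a pre-Hilbert space $\Dom$ with $\langle v,\pi(f)w\rangle=\langle\pi(f^*)v,w\rangle$. No topological condition is imposed. Every positive functional on a unital Fr\'echet $^*$-algebra is continuous \cite[Thm.~3.6.1]{Sch90}. Hence, for such an algebra,
\begin{equation}\label{eq:auto}
f\mapsto\|\pi(f)v\|\quad\text{is a continuous seminorm for all $\pi$ and all $v\in\Dom$.}
\end{equation}

\subsection{Two Estimates}

Let $d(y)$ be the infimum of $\sum_j\|\xi_j\|$ over all factorizations $y=\exp\xi_1\cdots\exp\xi_r$. This is the distance from $e$ in a left invariant Finsler metric. Its balls are compact and their volume grows at most exponentially.

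\begin{lemma}[Translations]\label{lem:transl}
For $y\in G$ and $R>0$ we have
\[
\q_{0,c}(\phi\circ r_y)\le\q_{0,c+d(y)}(\phi),\qquad
\q_{R,c}(\phi\circ r_y)\le e^{R\,d(y)^{1/R}}\q_{R,c+1}(\phi).
\]
For $R\ge0$ and $\phi\in\E_R(G)$, the series $\sum_lX_\xi^l\phi/l!$ converges in $\E_R(G)$, locally uniformly in $\xi\in\g_\C$.
\end{lemma}

\begin{proof}
By definition $\gamma_k(X_\xi^l\phi)\le\|\xi\|^l\frac{(k+l)!}{k!}\gamma_{k+l}(\phi)$. This gives the convergence. For real $\xi$ the sum is $\phi\circ r_{\exp\xi}$ by analyticity. Thus translation by $\exp\xi$ replaces the series $\sum_k\gamma_k(\phi)t^k$ by a series majorized by its shift $t\mapsto t+\|\xi\|$. Composing such shifts, we get
\[
\gamma_k(\phi\circ r_y)\le\sum_l\binom{k+l}{l}d(y)^l\gamma_{k+l}(\phi).
\]
The first inequality follows. For the second, use $k!^R\le(k+l)!^R/l!^R$ and $d^l/l!^R\le\exp(Rd^{1/R})$.
\end{proof}

\begin{lemma}[Products of momenta]\label{lem:words}
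For $c\ge0$ and $\hbar\in\C$ there is $C$ such that $\p_{1,c}(e_{\alpha_1}\star_\hbar\dots\star_\hbar e_{\alpha_k})\le C^{k+1}k!$ for all words $\alpha$.
\end{lemma}

\begin{proof}
By \eqref{eq:BCH}, the product is the coefficient of $t_1\cdots t_k$ in $e^{\zeta(t)}$, where $\zeta(t)=z^{-1}\mathrm{BCH}(zt_1e_{\alpha_1},\dots,zt_ke_{\alpha_k})$. For small $\varepsilon$, independent of $k$, and $|t_j|\le\varepsilon/k$ we have $\|\zeta(t)\|\le2\varepsilon$. Then $\p_{1,c}(e^{\zeta(t)})\le(1-2c\varepsilon)^{-1}\le 2$. Cauchy's inequality gives the bound $2(k/\varepsilon)^k$.
\end{proof}

\section{Deformation of Classical States}\label{sec:states}

A \emph{classical state} is a Borel probability measure $\mu$ on $T^*G$ for which every element of $\A_{R,R'}$ is integrable. It is a positive functional for the pointwise product, hence continuous.

\begin{theorem}[Deformation of states]\label{thm:states}
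Let $G$ be a connected Lie group, $R\ge0$ and $R'\ge1$. Assume that $R>0$, or $R'>1$, or $G$ is compact. Then there are continuous linear maps $S_\hbar\colon\A_{R,R'}\to\A_{R,R'}$ for $\hbar\ge0$ with the following properties.
\begin{enumerate}
\item $S_0=\mathrm{id}$, $S_\hbar1=1$, and $S_\hbar$ commutes with left translations.
\item $S_\hbar(\bar f\star_\hbar f)$ is a non-negative function for every $f$.
\item The map $\hbar\mapsto S_\hbar f$ is continuous. For $R'>1$ it extends holomorphically to a neighbourhood of $[0,\infty)$ that does not depend on $f$.
\end{enumerate}
In particular, every classical state $\mu$ is deformed by the states $\mu\circ S_\hbar$.
\end{theorem}

We use wave packets $\psi_p=u\,e^{i\langle p,\Theta\rangle/\hbar}$ on $G$, where $p\in\g^*$, the amplitude $u$ is real, and $\Theta$ has values in $\g$. Put $\psi_{g,p}(x)=\psi_p(g^{-1}x)$. For $f\in\E_R(G)\otimes\Sym(\g)$ define
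\[
(S_\hbar f)(g,p)=\frac{\langle\psi_{g,p},\rho_\hbar(f)\psi_{g,p}\rangle}{\|\psi_{g,p}\|^2}.
\]
In both constructions below, all $\phi X_\alpha\psi_p$ with $\phi\in\E_R(G)$ are square integrable. So we may integrate by parts, and \textit{ii.)} holds for these $f$. We have $S_\hbar=\sigma_\hbar\circ N_\hbar$ with
\begin{equation}\label{eq:sigma}
\sigma_\hbar(\phi\otimes a)=\int_G(\phi\circ r_y)\otimes m_a(y)\,dy,\qquad
m_a(y)(p)=\frac{\overline{\psi_p(y)}\,(\varrho_\hbar(a)\psi_p)(y)}{\|u\|^2}.
\end{equation}
Here $m_a(y)$ is a polynomial in $p$ of degree at most $\deg a$. By Theorem~\ref{thm:HRW}, it remains to show that $\sigma_\hbar$ is continuous, locally uniformly in $\hbar$, and depends on $\hbar$ as claimed, with $\sigma_0=\mathrm{id}$. Positivity then passes to the completion.

\subsection{The Case $R'>1$}

\begin{proof}[Proof of Theorem~\ref{thm:states} for $R'>1$]
In exponential coordinates $Y$ write $dx=j(Y)\,dY$. Conjugation by $j^{1/2}$ turns $X_l$ into $\sum_ka_{lk}(Y)\partial_k+b_l(Y)$, with $a_{lk}(0)=\delta_{lk}$. Choose $\delta>0$ so small that these coordinates are valid, and the coefficients are bounded and holomorphic, on the polydisc of radius $2\delta$.

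For functions on the cube $[-1,1]^n$ consider the submultiplicative Gevrey norms
\[
|\chi|_s=\sum_\beta\frac{s^{|\beta|}}{\beta!^{R'}}\sup|\partial^\beta\chi|.
\]
Since $R'>1$, there is a real even $\chi$, supported in the open cube, with $\int\chi^2=1$ and $|\chi|_{s_0}<\infty$ for some small $s_0>0$. Put
\[
\tau=\delta\sqrt{\hbar/(1+\hbar)},\qquad \kappa=\hbar/\tau,\qquad
\psi_p(\exp Y)=j(Y)^{-1/2}\tau^{-n/2}\chi(Y/\tau)e^{i\langle p,Y\rangle/\hbar}.
\]
In the variable $y=Y/\tau$, the operator $-i\hbar X_l$ acts on $\chi$ by
\[
D_l=\sum_ka_{lk}(\tau y)(p_k-i\kappa\partial_k)-i\tau\kappa\,b_l(\tau y).
\]
For a monomial $a$ of degree $k$, formula \eqref{eq:sigma} is therefore an average of expressions
\begin{equation}\label{eq:gevrey}
\int(\phi\circ r_{\exp\tau y})\otimes\chi(y)\,(D_{\alpha_1}\cdots D_{\alpha_k}\chi)(y)\,dy .
\end{equation}
By Lemma~\ref{lem:transl}, these are holomorphic in $(\tau,\kappa)$ for $|\tau|<\delta$ and $\kappa\in\C$.

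Let $\kappa$ be bounded. The coefficients of the $D_l$ have bounded $|\cdot|_{s_0}$-norm. Moreover
\[
|\partial_l\chi'|_{s'}\le C(s-s')^{-R'}|\chi'|_s\quad\text{for all $\chi'$ and }s_0/2\le s'<s\le s_0,
\]
because $(r+1)^{R'}(s'/s)^r\le C(s-s')^{-R'}$ for all $r\ge 0$. Expanding the product of the $D_l$ gives at most $C^k$ terms. A term of degree $j$ in $p$ contains at most $k-j$ derivatives. Decrease $s$ from $s_0$ to $s_0/2$ in equal steps, one for each derivative. The term is then bounded by $C^{k+1}(k-j)!^{R'}$. Since $j!\,(k-j)!\le k!$, we obtain
\[
\sup_y\p_{R',c}\big((D_{\alpha_1}\cdots D_{\alpha_k}\chi)(y)\big)\le C_c^{k+1}k!^{R'} .
\]
Together with Lemma~\ref{lem:transl}, this shows that $\sigma_\hbar$ extends continuously to $\A_{R,R'}$ and is holomorphic in $(\tau,\kappa)$.

The substitution $y\mapsto-y$ shows that \eqref{eq:gevrey} is invariant under $(\tau,\kappa)\mapsto(-\tau,-\kappa)$. Both $\tau$ and $\kappa$ are $\sqrt\hbar$ times a function holomorphic near $[0,\infty)$. Hence $\sigma_\hbar$ is holomorphic there, including at $\hbar=0$. At that point $D_l=p_l$, so $\sigma_0=\mathrm{id}$.
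\end{proof}

\subsection{The Case $R'=1$}

Now the wave packets have to be analytic, so they cannot have small support. We first construct their exponent. If $F$ is analytic on $G$, we write $F(ye^\zeta)$ for the holomorphic extension of $\zeta\mapsto F(y\exp\zeta)$.

\begin{lemma}\label{lem:phase}
Let $M\in\mathbb N$. There are analytic functions $\Theta\colon G\to\g$ and $F,W\colon G\to[0,\infty)$ with the following properties.
\begin{enumerate}
\item $\Theta(e)=0$ and $d\Theta(e)=\mathrm{id}$. The function $W$ is comparable to $(1+d)^{2M}$.
\item $F$ is comparable to $d^2$ near $e$, and to $W$ outside any neighbourhood of $e$.
\item For all $y\in G$ and all $\zeta$ in a fixed neighbourhood of $0$ in $\g_\C$,
\[
\|\Theta(ye^\zeta)-\Theta(y)\|\le C\|\zeta\|,\qquad|F(ye^\zeta)-F(y)|\le C\|\zeta\|W(y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak B$ be the Banach space of bounded real functions on which right translation is norm continuous. Analytic vectors are dense in every strongly continuous Banach representation \cite{Nelson}.

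The analytic vectors of $\mathfrak B$ contain the constants and are stable under left translation. Their differentials at $e$ span $\g^*$. Otherwise they would all be invariant under a one-parameter group, contradicting density. So we can choose $\Theta$ with analytic vectors as components. By density, there is also an analytic vector $w$ with $w(e)=0$ and $|w|\ge\frac12$ outside a compact neighbourhood of $e$ on which $\Theta$ is a chart.

Next, $d\circ r_y-d$ lies in $\mathfrak B$ and has norm at most $d(y)$. So $\R d+\mathfrak B$ is a strongly continuous Banach representation. It contains an analytic vector $\tilde d$ with $\tilde d-d$ bounded. Then $|X_\alpha\tilde d|\le C^{|\alpha|+1}|\alpha|!$ for $|\alpha|\ge1$. Take $W=(1+\tilde d^2)^M$ and $F=(\sum_j\Theta_j^2+w^2)W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:states} for $R'=1$]
If $R>0$, choose $2M>\max(1,1/R)$. Otherwise $G$ is compact and we take $M=1$. Put $u=e^{-F/\hbar}$ and let $0<\hbar\le\hbar_0$. For a monomial $a=e_1^{\beta_1}\cdots e_n^{\beta_n}$ of degree $k$,
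\[
\|u\|^2m_a(y)=u(y)\,\partial_\xi^\beta\Big(u(ye^{-i\hbar\xi})\,e^{\zeta(y,\xi)}\Big)\Big|_{\xi=0},
\qquad\zeta(y,\xi)=\frac i\hbar\big(\Theta(ye^{-i\hbar\xi})-\Theta(y)\big).
\]
Here $\zeta\in\g_\C$ is regarded as a linear function of $p$. Given $c$, choose $\varepsilon$ so small that on the polydisc $|\xi_j|\le\varepsilon$ we have $\p_{1,c}(e^\zeta)\le2$ and
\[
u(y)\,|u(ye^{-i\hbar\xi})|\le\exp\big(-2F(y)/\hbar+C\varepsilon W(y)\big)\le C'e^{-F(y)/\hbar}.
\]
By Lemma~\ref{lem:phase}, this is possible uniformly in $y$ and $\hbar\le\hbar_0$. Cauchy's inequality gives
\[
\p_{1,c}(m_a(y))\le2C'\,\p_{1,1/\varepsilon}(a)\,e^{-F(y)/\hbar}/\|u\|^2 .
\]
We have $\|u\|^2\ge C^{-1}\hbar^{n/2}$. For $R>0$, the choice of $M$ gives $\int e^{Rd^{1/R}}e^{-F/\hbar}dy\le C\hbar^{n/2}$. For compact $G$ the same bound holds without the weight, and $d$ is bounded. By Lemma~\ref{lem:transl}, the maps $\sigma_\hbar$ with $0<\hbar\le\hbar_0$ are therefore equicontinuous.

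It remains to check continuity in $\hbar$ on elements $\phi\otimes a$. We have $-i\hbar X_\xi\psi_p=(\langle p,X_\xi\Theta\rangle+iX_\xi F)\psi_p$. Hence $m_a(y)=\Pi(y,\hbar)u(y)^2/\|u\|^2$, where $\Pi$ is a polynomial in $p$ and $\hbar$ whose coefficients are bounded by a power of $W$. Moreover $\Pi(e,0)=a$. Continuity for $\hbar>0$ follows by dominated convergence. As $\hbar\to0$, the probability measures $u^2dy/\|u\|^2$ concentrate at $e$, with tails that dominate all weights involved. So $\sigma_\hbar(\phi\otimes a)\to\phi\otimes a$.
\end{proof}

\section{Analytic Representations}\label{sec:analytic}

From now on $\hbar>0$ is fixed unless stated otherwise.

\subsection{The Distribution of the Positions}

\begin{lemma}\label{lem:measure}
Let $x_1,\dots,x_m$ be commuting symmetric operators on a pre-Hilbert space $\Dom$, and let $\nabla_1,\dots,\nabla_n$ be skew-symmetric operators on $\Dom$. Assume that $[\nabla_j,f(x)]=(V_jf)(x)$ for all polynomials $f$, where the $V_j$ are real polynomial vector fields on $\R^m$. Assume that for every $v\in\Dom$ there is $C$ with
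\begin{equation}\label{eq:analytic}
\|x_a^kv\|+\|\nabla_{\alpha_1}\cdots\nabla_{\alpha_k}v\|\le C^{k+1}k!\quad\text{for all $a$, $k$ and $\alpha$.}
\end{equation}
Then the $x_a$ have a joint spectral measure $E$. It is supported in the zero set of every polynomial $f$ with $f(x)=0$. The measures $\mu_{v,w}=\langle v,E(\cdot)w\rangle$ have an exponential moment, and for $\chi\in C_c^\infty(\R^m)$
\begin{align}
\int V_j\chi\,d\mu_{v,w}&=-\int\chi\,d(\mu_{\nabla_jv,w}+\mu_{v,\nabla_jw}),\label{eq:leibniz}\\
\Big|\int V_{\alpha_1}\cdots V_{\alpha_k}\chi\,d\mu_{v,w}\Big|&\le C_{v,w}^{k+1}k!\,\sup|\chi|.\label{eq:mass}
\end{align}
\end{lemma}

\begin{proof}
Commuting symmetric operators with a common dense invariant domain of analytic vectors have strongly commuting self-adjoint closures \cite{Nelson}, \cite[Ch.~7]{Sch12}. This gives $E$ and the statement on its support. The exponential moments come from \eqref{eq:analytic}.

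For polynomials $\chi$, equation \eqref{eq:leibniz} is the commutation relation. For $\chi=e^{i\langle t,x\rangle}$, both sides are analytic in $t\in\R^m$ and have the same Taylor series at $0$. So they agree. Fourier inversion gives \eqref{eq:leibniz} in general. Iterating it produces $2^k$ measures, each of mass at most $\|\nabla_{\alpha'}v\|\,\|\nabla_{\alpha''}w\|$ with $|\alpha'|+|\alpha''|=k$. This gives \eqref{eq:mass}.
\end{proof}

\begin{theorem}[Non-existence of states]\label{thm:nogo}
Let $G$ be a connected, closed, non-compact subgroup of $\mathrm{GL}_N(\R)$. Then $(\A_{0,1},\star_\hbar)$ has no non-zero positive functional and no non-zero $^*$-representation.
\end{theorem}

\begin{proof}
By the GNS construction it suffices to treat a $^*$-representation $\pi$. Let $x_a$ be the images of the matrix entries of $y$ and $y^{-1}$ for $y\in G$. Let $\nabla_j=(i/\hbar)\pi(e_j)$. The vector fields $V_j$ are linear and generate right multiplication by $G$.

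Let $v\in\Dom$. By \eqref{eq:auto} and submultiplicativity of $\q_{0,c}$, we have $\|x_a^kv\|\le C^{k+1}$. With Lemma~\ref{lem:words}, this gives \eqref{eq:analytic}. It also shows that $\mu=\mu_{v,v}$ has compact support. This support lies in $\{(A,A')\mid AA'=1\}\cong\mathrm{GL}_N(\R)$.

For $\chi\in C_c^\infty(\mathrm{GL}_N(\R))$ put $\Phi(y)=\int\chi(Ay)\,d\mu(A)$ for $y\in G$. By \eqref{eq:mass}, the $k$-th derivatives of $\Phi$ along right invariant vector fields are bounded by $C^{k+1}k!$. So $\Phi$ is analytic. It has compact support, because $G$ is closed. Since $G$ is connected and non-compact, $\Phi=0$. Taking $y=e$ gives $\mu=0$, hence $v=0$.
\end{proof}

\subsection{Classification}

Let $Q\subseteq\R^m$ be a non-singular real algebraic set of dimension $d$. Let $\mathcal P(Q)$ be its algebra of complex polynomial functions, and let $B$ be a closed real polynomial two-form on $Q$. The \emph{polynomial observable algebra} $\D_\hbar(Q,B)$ is the $^*$-algebra generated by $\mathcal P(Q)$ and Hermitian elements $P_V$. These depend linearly on real polynomial vector fields $V$ on $Q$ and satisfy
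\begin{equation}\label{eq:rel}
[P_V,f]=-i\hbar Vf,\quad P_{fV}=\tfrac12(fP_V+P_Vf),\quad
[P_V,P_{V'}]=-i\hbar P_{[V,V']}+i\hbar B(V,V'),
\end{equation}
where $f$ is real in the second relation.

A \emph{$B$-bundle} is a bundle $\Hb$ of Hilbert spaces over $Q$ with a unitary connection $\nabla$ that is locally isomorphic to $d-i\theta/\hbar$, where $d\theta=B$. The algebra acts on half-densities with values in $\Hb$: functions act by multiplication, and $P_V=-i\hbar\nabla_V$. Let $\Sw(\Hb)$ be the Fr\'echet space of smooth sections $s$ for which all $Ds$ with $D\in\D_\hbar(Q,B)$ are square integrable. Cutting off by functions $\chi(x/k)$ shows that compactly supported sections are dense in $\Sw(\Hb)$. Thus $\Sw(\Hb)$ is a $^*$-representation, which we call the \emph{Schr\"odinger representation} of $\Hb$.

\begin{remark}\label{rem:dirac}
Let $Q$ be connected. For $B=0$, the $B$-bundles correspond to the unitary representations of $\pi_1(Q)$. In general, a non-zero $B$-bundle exists if and only if
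\begin{equation}\label{eq:dirac}
\int_{S^2}\varphi^*B\in2\pi\hbar\,\mathbb Z\quad\text{for every smooth }\varphi\colon S^2\to Q .
\end{equation}
Necessity follows by computing the holonomy of the equator from both hemispheres. Conversely, \eqref{eq:dirac} gives a line bundle with this curvature on the universal cover. Its $\ell^2$-direct image is a $B$-bundle.
\end{remark}

\begin{definition}
A $^*$-representation $\pi$ of $\D_\hbar(Q,B)$ is \emph{analytic} if there are polynomial vector fields $V_1,\dots,V_n$ spanning $TQ$ and real $f_j\in\mathcal P(Q)$ such that the coordinates $\pi(x_a)$ and the operators $\nabla_j=(i/\hbar)\pi(P_{V_j}+f_j)$ satisfy \eqref{eq:analytic}.
\end{definition}

\begin{theorem}[Classification]\label{thm:class}
Every analytic $^*$-representation of $\D_\hbar(Q,B)$ is unitarily equivalent to a dense subrepresentation of $\Sw(\Hb)$ for some $B$-bundle $\Hb$. The bundle is unique up to isomorphism.
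\end{theorem}

\begin{proof}
\emph{Step 1: A flat connection.} The measures $\mu_{v,w}$ of Lemma~\ref{lem:measure} live on $Q$. The $V_j$ span $TQ$, so by \eqref{eq:mass} all derivatives of these measures are locally measures. Hence the $\mu_{v,w}$ are smooth densities.

Choose a small ball $U$ in an analytic chart with coordinates $y$. We may assume that near $\overline U$ the fields $V_1,\dots,V_d$ are a frame and $B=d\theta$ with $\theta$ analytic. Write $\mu_{v,w}=h(v,w)\,dy$. The form $h$ is $\mathcal P(Q)$-sesquilinear. So it extends to
\[
\mathfrak M=C^\omega(\overline U)\otimes_{\mathcal P(Q)}\Dom ,
\]
and it is positive semidefinite at each point. Let $H_y$ be the Hilbert space obtained from $h(\cdot,\cdot)(y)$. We write $v(y)\in H_y$ for the class of $v\in\mathfrak M$. The values of $\Dom$ are dense in $H_y$.

Extend $(i/\hbar)\pi(P_V)$ to $\mathfrak M$ by the Leibniz rule, and put
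\[
D_V=\tfrac i\hbar\pi(P_V)-\tfrac12\dv V+\tfrac i\hbar\theta(V).
\]
By the second relation in \eqref{eq:rel}, $D_V$ is $\mathcal P(Q)$-linear in $V$. By Cramer's rule, any $V$ satisfies an identity $aV=\sum_{j\le d}a_jV_j$ with polynomial coefficients, where $a$ has no zeros on $\overline U$ if $U$ is small. So $D$ extends to a connection along all analytic vector fields. The third relation in \eqref{eq:rel} says that $D$ is flat. Equation \eqref{eq:leibniz} says that
\begin{equation}\label{eq:metric}
Vh(v,w)=h(D_Vv,w)+h(v,D_Vw).
\end{equation}
We write $D^\beta$ for the iterated coordinate derivatives.

\emph{Step 2: Pointwise estimates.} Each coordinate derivative has the form $\sum_{j\le d}b_j\nabla_j+b$ with analytic coefficients. Expand $D^\beta=\sum_\alpha b_{\beta\alpha}\nabla_\alpha$. Cauchy's method of majorants gives
\[
\sum_{|\alpha|=l}\sup_U|b_{\beta\alpha}|\le C^{|\beta|+1}|\beta|!/l! ,
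\]
as in \cite{Nelson}. For $v\in\Dom$, condition \eqref{eq:analytic} therefore bounds the $L^2(U)$-norm of $D^\beta v$ by $C^{|\beta|+1}\beta!$.

By \eqref{eq:metric} and the Cauchy--Schwarz inequality, this controls the $L^1$-norms of the derivatives of order at most $d$ of the function $|D^\beta v(y)|^2$. The Sobolev inequality then gives, after shrinking $U$ independently of $v$,
\[
\sup_{y\in U}|D^\beta v(y)|\le C_v^{|\beta|+1}\beta! .
\]
Let $\mathfrak M_\varepsilon$ consist of the $v\in\mathfrak M$ with $\sup_{\beta,y}\delta^{|\beta|}|D^\beta v(y)|/\beta!<\infty$ for all $\delta<\varepsilon$. These spaces are stable under the coordinate derivatives. They increase as $\varepsilon\to0$, and their union contains $\Dom$. Let $H_y^\varepsilon\subseteq H_y$ be the closure of the values of $\mathfrak M_\varepsilon$.

\emph{Step 3: Parallel transport.} Use the $\ell^1$-distance on $U$. For $v\in\mathfrak M_\varepsilon$ and $|z-y|<\varepsilon$ put
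\begin{equation}\label{eq:taylor}
T_{yz}v(z)=\sum_\beta\frac{(z-y)^\beta}{\beta!}(D^\beta v)(y)\in H_y^\varepsilon .
\end{equation}
By \eqref{eq:metric}, the inner product of two such series is the Taylor series of $h(v,w)$ at $y$, evaluated at $z$. The bounds are uniform on $U$, so this series converges to $h(v,w)(z)$. Hence $T_{yz}$ is a well-defined isometry $H_z^\varepsilon\to H_y^\varepsilon$.

Re-expanding the power series gives $T_{yz}T_{zz'}=T_{yz'}$ whenever $|y-z|+|z-z'|<\varepsilon$. In particular the $T_{yz}$ are unitary. Since $U$ is convex, composing short steps defines $T_{yz}$ on $H^\varepsilon_z$ for all $y,z\in U$, independently of the steps. These maps are compatible as $\varepsilon$ decreases. So they extend to unitary maps $H_z\to H_y$.

We have obtained a trivialization over $U$ in which every $v\in\Dom$ is an analytic function with values in a fixed Hilbert space, and $D=d$. For fixed $z$, the series \eqref{eq:taylor} is a section in $y$. It converges with all derivatives in any other trivialization of this kind, and termwise differentiation shows that $D$ annihilates it. The parallel sections of two charts therefore differ only by the scalar factor that comes from the change of $\theta$ and of $dy$.

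Thus the local trivializations define a $B$-bundle $\Hb$. The map $v\mapsto(v(y))_y$ is an isometric intertwiner from $\Dom$ into $\Sw(\Hb)$.

\emph{Step 4: Density.} Let $\ell$ be a continuous functional on $\Sw(\Hb)$ that vanishes on $\Dom$, and let $v\in\Dom$. The functional $\ell$ is bounded by finitely many seminorms, and all vectors of $\Dom$ have exponential moments. Hence $t\mapsto\ell(e^{i\langle t,x\rangle}v)$ is analytic and polynomially bounded on $\R^m$. Its Taylor series at $0$ vanishes. By Fourier inversion, $\ell(\chi v)=0$ for all $\chi\in C_c^\infty(Q)$.

By \eqref{eq:taylor} and a partition of unity, $\ell$ then vanishes on $\chi s$ for every $\chi\in C_c^\infty(U)$ and every parallel section $s$ with values in some $H^\varepsilon$. Such sections span a dense subspace of the compactly supported ones. So $\ell=0$, and $\Dom$ is dense.

Finally, the construction used only the representation. Applied to a dense subrepresentation of $\Sw(\Hb')$, it returns $\Hb'$. This proves uniqueness.
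\end{proof}

\section{A Stone--von Neumann Theorem}\label{sec:svn}

\subsection{Representations of the Convergent Algebras}

For non-compact groups, Theorem~\ref{thm:nogo} forces us to restrict the growth in the positions. Let $G\subseteq\mathrm{GL}_N(\R)$ be a real algebraic group, not necessarily connected. Embed it in $\R^m$ by $y\mapsto(y,y^{-1})$, and let $L$ be the space of real linear functions on $\R^m$. The $X_\xi$ extend to linear vector fields, so $L$ is a $\g$-module. Define
\[
\E_{\exp}(G)=\Symc_1(L)/\{\text{functions vanishing on }G\},\qquad
\A_{\exp}=\E_{\exp}(G)\hot\Symc_1(\g).
\]
The first algebra consists of the restrictions to $G$ of entire functions of exponential type zero. For $G=\R^n$ we have $\A_{\exp}=\A_{1,1}$.

\begin{proposition}\label{prop:exp}
The product $\star_\hbar$ extends continuously to the nuclear Fr\'echet space $\A_{\exp}$ and is entire in $\hbar$.
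\end{proposition}

\begin{proof}
On $\Sym^k(L)$ the operator $X_\alpha$ has norm at most $(Ck)^{|\alpha|}$. Summing the exponential series shows that, for each continuous seminorm $\q$ on $\E_{\exp}(G)$ and each $t>0$,
\[
\q^t(\psi)=\sum_l\frac{t^l}{l!}\max_{|\alpha|=l}\q(X_\alpha\psi)
\]
is again a continuous seminorm.

Let $a$ be a monomial of degree $k$. The product $(\phi\otimes a)\std(\psi\otimes b)$ is the sum over $l$ of $(-i\hbar)^l\binom kl$ times an average of terms $\phi X_\alpha\psi\otimes(a'\star_\hbar b)$. Here $|\alpha|=l$ and $a'$ is a monomial of degree $k-l$, see \cite[Sect.~2]{HRW}. The pointwise product and the Gutt product are continuous, and
\[
\binom kl\p_{1,c}(a')=\frac{\p_{1,c}(a)}{c^l\,l!}.
\]
So every seminorm of the product is bounded by a multiple of $\q(\phi)\,\p_{1,c}(a)\,\q^{|\hbar|/c}(\psi)\,\p_{1,c}(b)$ for suitable $\q$ and $c$. The same count bounds $N_\hbar^{\pm1}$. All bounds are locally uniform in $\hbar$, which gives holomorphy.
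\end{proof}

Compact connected groups are real algebraic, and $\mathcal P(G)$ is then the algebra of matrix coefficients. For any real algebraic $G$ we map $\D_\hbar(G,0)$ onto $\mathcal P(G)\otimes\Sym(\g)$ by $P_V\mapsto\sum_j\phi_j\otimes e_j$ for $V=\sum_j\phi_jX_j$. Applying $\rho_\hbar$ shows that this respects \eqref{eq:rel}. We call the elements of the image the \emph{polynomial observables}.

\begin{theorem}[Stone--von Neumann theorem]\label{thm:svn}
Let $\A$ be one of the following $^*$-algebras:
\begin{enumerate}
\item $\A_{R,1}$, with $G$ compact and connected and $0\le R<1$;
\item $\A_{\exp}$, with $G$ a real algebraic group.
\end{enumerate}
For every $^*$-representation $\pi$ of $\A$ there is a flat Hilbert bundle $\Hb$ on $G$, unique up to isomorphism, such that the restriction of $\pi$ to the polynomial observables is a dense subrepresentation of $\Sw(\Hb)$. This restriction determines $\pi$. Every flat Hilbert bundle occurs.
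\end{theorem}

\begin{proof}
The momenta satisfy \eqref{eq:analytic} by \eqref{eq:auto} and Lemma~\ref{lem:words}. In the first case we may take $G\subseteq\mathrm O(N)$. Then $\sum_ax_a^2$ is constant, so the $\pi(x_a)$ are bounded. In the second case $\p_{1,c}(x_a^k)=c^kk!$. So Theorem~\ref{thm:class} applies in both cases.

The polynomial observables are dense in $\A$. In the first case this is the Peter--Weyl theorem for the Fr\'echet representation $\E_R(G)$, and in the second it holds by definition. By \eqref{eq:auto}, they determine $\pi$.

Conversely, let $\Hb$ be flat. The simply connected group $\tilde G$ with Lie algebra $\g$ acts unitarily on $L^2(G;\Hb)$ by parallel transport along right translations. In the first case let $\Dom$ be the space of analytic vectors of $\tilde G$. In the second case take the analytic vectors of $L\rtimes\tilde G$, where $x\in L$ acts by multiplication with $e^{ix}$. These spaces are dense \cite{Nelson}.

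If $v$ is analytic with constant $C$, a word of length $l+k$ in the generators applied to $v$ has norm at most $C^{k+l+1}(k+l)!\le(2C)^{k+l+1}k!\,l!$. Hence the series $\varrho_\hbar(f)v$ converges for $f\in\A$, depends continuously on $f$, and is again analytic. In the first case we also use that the elements of $\E_R(G)$ are analytic on the compact group $G$, with bounds given by continuous seminorms. So $\rho_\hbar$ extends to a $^*$-representation of $\A$ on $\Dom$. Its bundle is $\Hb$, since $\Dom$ is dense in $L^2(G;\Hb)$.
\end{proof}

Thus, for simply connected $G$, every $^*$-representation is a multiple of the Schr\"odinger representation, up to the choice of a core. The value $R'=1$ is the only one for which this can hold:

\begin{proposition}
For $R'>1$ and any connected $G$ of positive dimension, $\A_{R,R'}$ has a $^*$-representation in which no non-zero $\xi\in\g$ is essentially self-adjoint.
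\end{proposition}

\begin{proof}
Take the GNS representation of $f\mapsto(S_\hbar f)(e,0)$, with $S_\hbar$ as in the Gevrey construction and $\delta$ small. By \eqref{eq:auto}, the vectors $\rho_\hbar(f)\psi_0$ with $f\in\E_R(G)\otimes\Sym(\g)$ form a core. So its Hilbert space is a closed subspace of $L^2(\operatorname{supp}\psi_0)$.

If $\pi(\xi)$ were essentially self-adjoint, this subspace would reduce the self-adjoint operator $-i\hbar X_\xi$ on $L^2(G)$. Then $\operatorname{supp}\psi_0$ would be invariant under right translation by $\exp(\R\xi)$. A sufficiently small neighbourhood of $e$ contains no such invariant set.
\end{proof}

\subsection{Self-Adjointness and Positivity}

\begin{corollary}\label{cor:sa}
Let $\A$ be as in Theorem~\ref{thm:svn}.
\begin{enumerate}
\item In every $^*$-representation, a polynomial observable $f$ has the same closure as $\rho_\hbar(f)$ on $C_c^\infty(G;\Hb)$.
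\item In every $^*$-representation, the following are essentially self-adjoint: the real functions in $\mathcal P(G)$, the elements of $\g$, and the Hamiltonians $\sum_je_j^2+\phi$ with $\phi\in\mathcal P(G)$ real and bounded below. For compact $G$, so is every real elliptic polynomial observable.
\item A real $f\in\A$ is a limit of sums $\sum_j\bar f_j\star_\hbar f_j$ if and only if it is non-negative in the representations constructed in the proof of Theorem~\ref{thm:svn}.
\end{enumerate}
\end{corollary}

\begin{proof}
Both $\Dom$ and $C_c^\infty(G;\Hb)$ are dense in $\Sw(\Hb)$. This gives \textit{i.)}. The operators in \textit{ii.)} are essentially self-adjoint on $C_c^\infty(G;\Hb)$ by the usual arguments: completeness of the flows, completeness of left invariant metrics, and elliptic regularity. These arguments apply to Hilbert space valued sections, since the operators are scalar in parallel frames.

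For \textit{iii.)}, suppose that $f$ is not such a limit. The Hahn--Banach theorem gives a positive functional with $\omega(f)<0$. By Theorem~\ref{thm:svn}, its GNS vector lies in some $\Sw(\Hb)$. By \eqref{eq:auto}, it is one of the analytic vectors considered there. The converse is clear.
\end{proof}

The same argument works for the invariant observables $\Symc_1(\g)$. By \eqref{eq:auto}, Lemma~\ref{lem:words} and \cite{FSSS}, every $^*$-representation of this algebra integrates to $\tilde G$. Hence an element that is non-negative in all unitary representations is a limit of sums of Hermitian squares.

Schm\"udgen asked whether an algebraic version of this holds if denominators are allowed, as in Hilbert's 17th problem \cite{Sch09}. It does not. Let $\mathrm U$ be the complexified enveloping algebra, with the involution $\xi^*=-\xi$.

\begin{proposition}
Let $\g=\mathfrak{sl}_2(\C)$, regarded as a real Lie algebra. There is $c=c^*\in\mathrm U$ that is non-negative in every irreducible unitary representation of $\mathrm{SL}_2(\C)$, but for which $s^*cs$ is not a sum of Hermitian squares for any $s\neq0$.
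\end{proposition}

\begin{proof}
The complexification of $\g$ is a sum of two copies of $\mathfrak{sl}_2(\C)$. The centre of $\mathrm U$ is $\C[\Omega,\Omega^*]$, where $\Omega$ is the Casimir element of one copy. By the classification of the unitary dual \cite{GN}, the values of $\Omega$ in irreducible unitary representations lie in a locally finite union of curves. Choose a disc $|\lambda-w|<\varepsilon$ that misses these curves, and put
\[
c=(\Omega-w)^*(\Omega-w)-\varepsilon^2 .
\]
Suppose that $s^*cs=\sum_ja_j^*a_j$. For $\lambda$ in the disc, we obtain
\[
(\varepsilon^2-|\lambda-w|^2)\,s^*s+\sum_ja_j^*a_j=0\quad\text{in }\mathrm U_\lambda=\mathrm U/(\Omega-\lambda,\Omega^*-\bar\lambda).
\]
By \cite{Kostant}, $\mathrm U$ is free over its centre, and $\operatorname{gr}\mathrm U_\lambda=\C[\mathcal N\times\mathcal N]$ with $\mathcal N$ the nilpotent cone of $\mathfrak{sl}_2(\C)$. Evaluate the terms of highest degree on the Zariski dense set $\{(z,\bar z)\mid z\in\mathcal N\}$. Up to a common sign, this gives a vanishing sum of squared moduli. Hence $s=0$ in $\mathrm U_\lambda$.

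The coordinates of $s$ over the centre are thus polynomials in $(\lambda,\bar\lambda)$ that vanish on a disc. So $s=0$.
\end{proof}

\section{Reduction}\label{sec:red}

Let $G$ be compact and connected, $H\subseteq G$ a closed connected subgroup, and $\g=\h\oplus\m$ an $H$-invariant decomposition. Let $\lambda\in\h^*$ be $H$-invariant, extended by zero on $\m$, and let $\theta_\lambda$ be the corresponding left invariant one-form. Then $d\theta_\lambda$ descends to a closed form $B$ on the real algebraic manifold $Q=G/H$. The symplectic reduction of $T^*G$ at $\lambda$ is $T^*Q$ with the magnetic field $B$.

Put $\A=\A_{0,1}$. The group $H$ acts on $\A$ by right translations, with generators $(i/\hbar)[A,\,\cdot\,]$ for $A\in\h$. Let $\mathcal J_\hbar$ be the closed left ideal generated by the elements $A-\lambda(A)$. The reduced algebra is
\[
\A_{\mathrm{red}}=\A^H/(\A^H\cap\mathcal J_\hbar).
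\]

\begin{theorem}[Reduction]\label{thm:red}
\leavevmode
\begin{enumerate}
\item For every $\hbar\in\C$, the algebra $\A_{\mathrm{red}}$ is isomorphic as a Fr\'echet space to $(\E_0(G)\hot\Symc_1(\m))^H$. Its product is continuous and entire in $\hbar$. For real $\hbar$ it is a $^*$-algebra.
\item For $\hbar>0$, its $^*$-representations are classified by $B$-bundles, in the sense of Theorem~\ref{thm:svn}. In particular, it has a state if and only if \eqref{eq:dirac} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{i.)} By the Poincar\'e--Birkhoff--Witt theorem, there is a projection $\Pi_\hbar\colon\Sym(\g)\to\Sym(\m)$ along the left ideal generated by the $A-\lambda(A)$. It is $H$-equivariant and polynomial in $\hbar$. With $z=-i\hbar$, write $\exp z\zeta=\exp zY\exp zA$, where $Y\in\m_\C$ and $A\in\h_\C$. Both are holomorphic and of size $O(\|\zeta\|)$ for small $|z|\,\|\zeta\|$. By \eqref{eq:BCH},
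\[
\Pi_\hbar e^\zeta=e^{\lambda(A)}e^Y .
\]
On a small polydisc in $\zeta$, the right-hand side has bounded $\p_{1,c}$-norm, locally uniformly in $\hbar$. By Cauchy's inequality, $\Pi_\hbar$ extends to a continuous projection of $\Symc_1(\g)$ that is entire in $\hbar$.

The map $N_\hbar$ is equivariant and fixes $\g$. Right $\std$-multiplication by $\g$ affects only the second tensor factor. So $\mathcal J_\hbar$ is the kernel of $(\mathrm{id}\otimes\Pi_\hbar)N_\hbar$. This identifies $\A_{\mathrm{red}}$ with the stated space, with product $(\mathrm{id}\otimes\Pi_\hbar)(f\std f')$.

By averaging, $\A^H\cap\mathcal J_\hbar$ is the closure of the elements $f=\sum_lf_l\star_\hbar(A_l-\lambda(A_l))$ for which $\sum_lf_l\otimes A_l$ is invariant. Here the $A_l$ form a basis of $\h$. Since $\h$ is unimodular, $\sum_l[A_l,\bar f_l]=0$. Hence for real $\hbar$ the element $\bar f$ has the same form, and the involution descends.

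\textit{ii.)} Polynomial vector fields on $Q$ are the elements of $(\mathcal P(G)\otimes\m)^H$. Send $P_V$ to the class of this element. The vertical part of the bracket of two horizontal fields reduces to $-B(V,V')$. So \eqref{eq:rel} holds, and we obtain a $^*$-homomorphism $\D_\hbar(Q,B)\to\A_{\mathrm{red}}$. Its image is $(\mathcal P(G)\otimes\Sym(\m))^H$, because the fundamental vector fields $V_j$ of the $e_j$ generate all polynomial vector fields. By averaging, this image is dense.

Consider the invariant functions $J_j(x,p)=\langle p,\Ad_{x^{-1}}e_j\rangle$. They are quantized to the right invariant vector fields, and their classes have the form $P_{V_j}+f_j$. A product of $k$ of them has the standard-ordered symbol $x\mapsto\Ad_{x^{-1}}w$, where $w$ is the reversed Gutt product of the corresponding $e_j$. Since $\q_{0,c}$ is submultiplicative,
\[
(\q_{0,c}\otimes\p_{1,c'})(\Ad_{x^{-1}}w)\le\p_{1,Cc'}(w).
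\]
By Lemma~\ref{lem:words} and \eqref{eq:auto}, the momenta satisfy \eqref{eq:analytic} in every $^*$-representation. The coordinates are bounded, since $Q$ embeds in a sphere. So Theorem~\ref{thm:class} applies, and the polynomial observables determine the representation.

Conversely, let $\Hb$ be a $B$-bundle. Its pull-back to $G$, with the connection $\nabla+i\theta_\lambda/\hbar$, is flat. By Theorem~\ref{thm:svn}, $\A$ acts on its analytic vectors. The sections pulled back from $Q$ are those with $\rho_\hbar(A)s=\lambda(A)s$ for all $A\in\h$. The analytic ones among them are dense, as one sees by applying the heat semigroup of a biinvariant metric. They are preserved by $\A^H$ and annihilated by $\mathcal J_\hbar$. So they form a $^*$-representation of $\A_{\mathrm{red}}$ with bundle $\Hb$. The last assertion now follows from Remark~\ref{rem:dirac}.
\end{proof}

\begin{remark}[The magnetic monopole]
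Take $G=\mathrm{SU}(2)$, $H=\mathrm U(1)$ and $\lambda\ne0$, and let $\Phi=|\int_{S^2}B|$. We obtain a product on $T^*S^2$ that is entire in $\hbar$. For $\hbar>0$ it has states only at $\hbar=\Phi/2\pi k$ with $k\in\mathbb N$. At these values, every $^*$-representation is a multiple of the one on the line bundle of degree $\pm k$, up to the choice of a core. In particular, although all classical states deform on $T^*G$, no classical state of the reduced space deforms over an interval of values of $\hbar$.
\end{remark}

\end{document}
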